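# Tachyon field in loop quantum cosmology: global evolution and sharp bounds on the duration of inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In loop quantum cosmology (LQC) a tachyon field bounces and then inflates. Earlier studies of this evolution rely on numerical solutions or on the slow roll approximation, for particular potentials. We treat the exact effective equations for general potentials. For every decreasing runaway potential, each solution has exactly one bounce and one turning point, and we obtain a nonlinear attractor estimate. We then find a monotone quantity that controls the duration of inflation. If $|V'/V|\ge\alpha$ and $N_0=\kappa\rho_c/(2\alpha^2)\ge6$, no solution has more than $N_0+\frac16\ln N_0+3$ e-folds of accelerated expansion. The exponential potential reaches at least $N_0+\frac16\ln N_0-2$. For every log-concave potential, the slow roll formula is correct up to an explicit logarithmic error. For the exponential potential we also determine the e-folding number for all bounce data, together with its distribution in the Liouville measure.

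## I. Introduction

In LQC, quantum geometry limits the energy density to a critical value $\rho_c$, and the big bang gives way to a bounce [1]. For sharply peaked states the evolution is well described by an effective Friedmann equation with a term quadratic in the density [1,2]. Since the density is bounded, it is natural to ask whether the amount of inflation is bounded too, and how it depends on the state at the bounce.

The tachyon field of Sen [3] interpolates between a cosmological constant and dust. Its classical cosmology and inflationary attractor were studied in Refs. [4–6], and it was first coupled to LQC through inverse volume corrections [7].

Xiong and Zhu [8] used the quadratic density correction. For $V=V_0e^{-\alpha\phi}$ they found numerically that the field climbs the potential, turns around and joins an attractor. Assuming slow roll and replacing $1-V/\rho_c$ by a constant, they concluded that LQC gives fewer e-folds than classical cosmology. Their numerical example gave 42 against 84.

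Later work treated the inverse square potential [9], computed e-folding numbers for selected bounce data [10,11], and reported probabilities of inflation close to one in LQC and its modifications [11,12]. For a canonical massive field, Mielczarek [13] obtained an upper limit on the e-folding number from the slow roll formula. The error of that formula for a canonical field in general relativity is discussed in Ref. [14]. We know of no earlier bound for tachyonic LQC that holds for all solutions.

Let $\mathcal N$ be the total number of e-folds during which $\dot a>0$ and $\ddot a>0$, superinflation included. Our main result is that, for every potential with $-V'/V\ge\alpha$ and every solution,

$$
\mathcal N\le N_0+\tfrac16\ln N_0+3,\qquad N_0=\frac{\kappa\rho_c}{2\alpha^2}, \tag{1}
$$

provided $N_0\ge6$. Here $\kappa=8\pi G$. The exponential potential comes within five e-folds of this bound, so both the leading term and the logarithm are optimal. We also prove the evolution picture of Ref. [8] for general potentials, bound the error of the slow roll formula, and derive the factor of two between 42 and 84. No slow roll assumption or numerical integration is used.

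Section II sets up the equations and establishes the bounce. Section III gives the evolution picture, the upper and lower bounds on inflation, and the probability of inflation. We conclude in Sec. IV.

## II. Tachyon matter in the effective theory

We consider a flat FRW universe and neglect inverse volume corrections. The effective equations are [1,2]

$$
H^2=\frac\kappa3\rho\Big(1-\frac\rho{\rho_c}\Big),\qquad \dot H=-\frac\kappa2(\rho+P)\Big(1-\frac{2\rho}{\rho_c}\Big). \tag{2}
$$

For the tachyon field, with $\lambda=-V'/V$,

$$
\rho=\frac V{\sqrt{1-\dot\phi^2}},\qquad \omega=\frac P\rho=\dot\phi^2-1,\qquad \ddot\phi=(1-\dot\phi^2)(\lambda-3H\dot\phi). \tag{3}
$$

From now on $\rho$ and $V$ are measured in units of $\rho_c$, and $t$ and $\phi$ in units of $\sqrt{3/(\kappa\rho_c)}$. Then $H^2=\rho(1-\rho)$ and $N_0=3/(2\alpha^2)$. The condition $N_0\ge6$ becomes $\alpha\le1/2$.

Only the region $V\le1$ is accessible. We assume throughout that $V$ is a *runaway potential*: it is $C^2$ on a half line $[\phi_c,\infty)$, with $V(\phi_c)=1$, $V'<0$ and $V(\infty)=0$. It is *log-concave* if $\lambda$ is nondecreasing.

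Put $v=\dot\phi=\tanh\theta$ and $x=H/\rho$. Equations (2) and (3) become

$$
\rho=V\cosh\theta=\frac1{1+x^2},\qquad H=\frac x{1+x^2}, \tag{4}
$$

$$
\dot\phi=v,\qquad \dot\theta=\lambda-3Hv,\qquad \dot x=\tfrac32v^2. \tag{5}
$$

The bounce is at $x=0$, and superinflation takes place for $0<x<1$. We also use $N=\ln a$, $s=-\ln\rho$ and $u=\theta-v$. These satisfy

$$
dN=\frac{ds}{3v^2},\qquad \frac{du}{dx}=\frac23(\lambda-3Hv). \tag{6}
$$

Since $|v|<1$ and $|H|\le1/2$, Eq. (5) keeps $\phi$, $\theta$ and $x$ finite on finite time intervals. All solutions therefore exist for all $t$.

At a zero of $\theta$ we have $\dot\theta=\lambda>0$, so $\theta$ has at most one zero. Hence $x$ increases strictly, and $\phi$ is monotone at late times. Suppose that $\phi$ had a finite limit. Then $\int^\infty|v|\,dt$ would converge, and $\dot\theta\ge\lambda-\frac32|v|$ would force $\theta\to\infty$, a contradiction. Thus $\phi\to\infty$ and $V\to0$.

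If $x$ were bounded above, $\rho$ would stay away from zero. Then $v^2=1-V^2/\rho^2\to1$ and $\dot x\to3/2$, again a contradiction. So $x\to+\infty$.

The system is invariant under $(t,x,\theta)\to(-t,-x,-\theta)$. In the distant past, therefore, $\phi\to\infty$ and $x\to-\infty$. We conclude that *every solution has exactly one bounce, at a time $t_B$, and exactly one turning point $v=0$, at a time $t_*$.* The subscripts $B$ and $*$ will denote values at these times. The curvature is bounded because $H$ and $\dot H$ are bounded. All causal geodesics are complete because $a\ge a_B$ for all real $t$.

The acceleration follows from Eq. (2):

$$
\frac{\ddot a}a=\rho\Big[1-\rho-\tfrac32v^2(1-2\rho)\Big]. \tag{7}
$$

It is positive if $v^2\le2/3$ or $\rho>1/4$. In particular, Eq. (6) gives $\mathcal N\ge\frac13\ln4$ for every solution.

Let $E$ be the set of times $t\ge t_B$ at which $v^2\le4/5$, or equivalently $|\sinh\theta|\le2$. Outside $E$, Eq. (7) allows acceleration only for $\rho>1/7$. By Eq. (6), the times outside $E$ contribute to $\mathcal N$ at most

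$$
c_0=\tfrac5{12}\ln7<0.811. \tag{8}
$$

## III. Evolution of the tachyon field with a general potential

### A. Evolution picture

Assume first that $\lambda/\sqrt V\to\infty$ as $\phi\to\infty$. This holds whenever $\lambda$ is bounded away from zero, and also for $V\propto\phi^{-n}$ with $n>2$.

Fix $K>0$. Since $H\le\sqrt{V\cosh\theta}$, at late times we have $\dot\theta\ge\lambda/2$ whenever $0\le\theta\le K$. Moreover $\int^\infty\lambda\,dt\ge\int^\infty\lambda\,d\phi=\infty$. So $\theta$ eventually exceeds $K$ and stays above it. Using time reversal as well, we find that *the field arrives with $\dot\phi\to-1$, turns around once, and leaves with $\dot\phi\to+1$.*

The field never visits $\phi<\phi_*$, so the potential may be changed freely there. Our estimates for the descent from $\phi_*$ therefore also apply to solutions that turn around on the slope of a hilltop potential, such as $V_0/\cosh\alpha\phi$ or $V_0e^{-\alpha^2\phi^2}$.

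We next consider the attractor, for any runaway potential. Compare two expanding solutions at equal density, with $0<v_2<v_1$ at $\rho=\rho_i$. The pair $(\rho,v)$ determines the state, so this ordering persists, and $\phi_2<\phi_1$. We measure the separation of the solutions by

$$
J(\rho)=\int_{\phi_2(\rho)}^{\phi_1(\rho)}\sqrt{\rho^2-V(\phi)^2}\,d\phi .
$$

The two endpoint terms in $dJ/d\rho$ cancel, because $\rho v_j\,d\phi_j/d\rho=-1/(3H)$ for both solutions. Hence

$$
\rho\frac{dJ}{d\rho}=\int_{\phi_2}^{\phi_1}\frac{\sqrt{\rho^2-V^2}}{1-V^2/\rho^2}\,d\phi ,
$$

which lies between $J/v_1^2$ and $J/v_2^2$. Integrating with Eq. (6), we obtain

$$
e^{-3\Delta N_2}\le\frac{J(\rho)}{J(\rho_i)}\le e^{-3\Delta N_1}, \tag{9}
$$

where $\Delta N_j$ is the expansion of solution $j$ between the two densities. The rate $e^{-3N}$ is familiar for infinitesimal perturbations [6,15]. Equation (9) holds at any separation and without slow roll.

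Finally, take a quantum and a classical expanding solution with the same initial $\phi$ and the same initial $v\ge0$. In both theories

$$
\frac{du}{ds}=\frac\lambda{3H}-v,
$$

and at equal density $H$ is smaller in LQC. Thus $u_{\rm quan}>u_{\rm cl}$ just after the start. At a first later meeting, $\phi$ and $v$ would agree and $u_{\rm quan}$ would have the larger derivative, which is impossible. So $v_{\rm quan}>v_{\rm cl}$ at every lower density.

By Eq. (6), *for every runaway potential the quantum solution reaches each density in fewer e-folds, and it has no more e-folds with $\omega<-1/3$ than the classical one.* This is an exact form of the comparison made in Ref. [8].

### B. Upper bounds on inflation

Let $L$ be a positive continuous function on $(0,1]$, bounded away from zero, such that $\lambda\ge L(\rho)$ along the solution. Define

$$
F(\rho)=\int_0^\rho\frac{3(1-r)}{L(r)^2}\,dr . \tag{10}
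$$

We need two choices of $L$.

1. If $\lambda\ge\alpha$, take $L=\alpha$. Then $F(\rho)=N_0\,\rho(2-\rho)$.
2. If $V$ is log-concave, define $L$ by $L(V(\phi))=\lambda(\phi)$. This function is nonincreasing and $\rho\ge V$, so $\lambda\ge L(\rho)$.

In the second case $F$ is the slow roll e-folding number,

$$
F(V(\phi))=N_{\rm sr}(\phi)=\int_\phi^\infty\frac{3V(1-V)}\lambda\,d\phi' .
$$

For the exponential potential the two choices coincide.

Suppose $H>0$ and $v>0$, and put $\zeta=3Hv/L(\rho)$. Equations (5) and (6) give $dF(\rho)/dN=-\zeta^2$ and $d\ln\sinh\theta/dN\ge3/\zeta-3$. Therefore

$$
\frac d{dN}\Big[N+F(\rho)-\tfrac23\ln\sinh\theta\Big]\le3-\zeta^2-\frac2\zeta=-\frac{(1-\zeta)^2(2+\zeta)}\zeta\le0 . \tag{11}
$$

This monotonicity formula takes the place of the slow roll approximation.

The logarithm in Eq. (11) is singular at the turning point. Near that point we use another consequence of Eq. (5),

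$$
\frac d{dt}\big(a^3\sinh\theta\big)=\lambda a^3\cosh\theta\ge\lambda a^3 . \tag{12}
$$

Choose $t_0\ge\max(t_B,t_*)$, and suppose $\lambda\ge\ell>0$ for $t\ge t_0$. Define $t_1$ by $a_1^3=3a_0^3$, and let $\bar H$ be the maximum of $H$ on $[t_0,t_1]$. Since $a^3dt\ge d(a^3)/(3\bar H)$, Eq. (12) gives $\sinh\theta_1\ge2\ell/(9\bar H)$.

Now apply Eq. (11) between $t_1$ and any later time in $E$. The number $N_E(t_0)$ of e-folds spent in $E$ after $t_0$ satisfies

$$
N_E(t_0)\le\tfrac13\ln3+\max\Big\{0,\;F(\rho_1)+\tfrac23\ln\frac{9\bar H}\ell\Big\}. \tag{13}
$$

Using $\bar H^2\le\rho_0$ and writing $\ln_+=\max(\ln,0)$, we get

$$
N_E(t_0)\le F(\rho_0)+\tfrac13\ln_+\frac{\rho_0}{\ell^2}+\tfrac53\ln3 . \tag{14}
$$

We can now prove Eq. (1). Let $\lambda\ge\alpha$ with $\alpha\le1/2$. Take $L=\ell=\alpha$ and $t_0=\max(t_B,t_*)$, and put $y=(1-\rho_1)/\alpha$. Then

$$
F(\rho_1)=N_0-\tfrac32y^2,\qquad \bar H^2\le1-\rho_1=\alpha y .
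$$

If $t_*>t_B$, we must also count the climb from $t_B$ to $t_*$. Let $\hat H$ be the maximum of $H$ on that interval. Integrating Eq. (12) from $t$ to $t_*$ gives

$$
N_*-N(t)\le\tfrac13\ln\Big(1+\frac{3\hat H}\alpha|\sinh\theta(t)|\Big). \tag{15}
$$

Put $r=1-\rho_*$, so that $r\le\alpha y$. There are two cases.

- If $r\le1/2$, then $\hat H^2=r(1-r)$. Times with $v^2\le r$ have $\sinh^2\theta\le r/(1-r)$, so by Eq. (15) they contribute at most $\frac13\ln(1+3y)$. By Eq. (6), the other times contribute at most $-\ln(1-r)/(3r)\le\frac23\ln2$.
- If $r>1/2$, then $\hat H=1/2$ and $1/\alpha<2y$. By Eq. (15), the times in $E$ contribute at most $\frac13\ln(1+6y)$.

In both cases the part of the climb in $E$ lasts at most $\frac13\ln(1+3y)+\frac23\ln2$ e-folds. Adding Eqs. (8) and (13), we find

$$
\mathcal N\le c_0+\tfrac23\ln2+\tfrac13\ln3+\tfrac13\ln(1+3y)+\max\Big\{0,\;N_0-\tfrac32y^2+\tfrac13\ln\frac{81y}\alpha\Big\}.
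$$

If the maximum is zero, then $81y\le\alpha$, because $N_0-\frac32y^2=F(\rho_1)\ge0$. In that case $\mathcal N<3$.

Otherwise we bound the concave function $\ln[y(1+3y)]$ by its tangent at $y=1/3$, which is $\ln\frac23+\frac92(y-\frac13)$. This gives

$$
-\tfrac32y^2+\tfrac13\ln[y(1+3y)]\le-\tfrac18+\tfrac13\ln\tfrac23<-0.26 .
$$

The remaining constants add up to $c_0+\frac23\ln2+\frac53\ln3<3.11$. Hence

$$
\mathcal N\le N_0+\tfrac13\ln\frac1\alpha+2.85<N_0+\tfrac16\ln N_0+3 .
$$

This proves Eq. (1) for every solution, however many separate periods of acceleration it has.

### C. Lower bounds and the accuracy of slow roll

Let $V$ be log-concave and let $t_*\ge t_B$. We use the second choice of $L$ and put $z=3Hv/\lambda$. Let $\mathcal N_\downarrow$ be the part of $\mathcal N$ accumulated after $t_*$.

Let $t_e$ be the first time after $t_*$ at which $v^2=2/3$. It exists by Sec. III A, and the universe accelerates on $[t_*,t_e]$. On this interval $\lambda$ does not decrease, so Eq. (6) gives

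$$
\tfrac13v^3\le u\le\tfrac23\lambda x . \tag{16}
$$

We first bound $F(V_e)$. Since $\dot\theta(t_e)\ge0$, we have $\lambda_e\ge\sqrt6H_e$. Also $V_e=\rho_e/\sqrt3$. Thus

$$
F(V_e)\le\frac3{\lambda_e^2}\Big(V_e-\frac{V_e^2}2\Big)\le\frac{1+x_e^{-2}}{2\sqrt3}. \tag{17}
$$

If $x_e\ge1/2$, the last expression is below $3/2$. If $x_e<1/2$, then $u_e>0.329$ and Eq. (16) give $\lambda_e>0.98$. Since $V_e\le1/\sqrt3$, the middle expression is then below $3/2$. So $F(V_e)<3/2$ in all cases.

Next, $\rho^2-V^2=\rho^2v^2$ and $V\le\rho$ imply

$$
V(1-V)-H^2=\rho^2v^2\Big(1-\frac1{\rho+V}\Big)\le\tfrac12\rho v^2(2\rho-1)=\tfrac13\dot H .
$$

We combine this with $dF(V)/dN=-zV(1-V)/H^2$ and $(1-z)\,dN=(H/\lambda)\,d\theta$. Whenever $H\ge0$ and $v\ge0$, the result is

$$
d\big[N+F(V)\big]\ge\frac{H\,d\theta-v\,dH}\lambda . \tag{18}
$$

Write $d\theta=dv+du$, and note that $(v/\lambda)\,dH=\frac13z\,d\ln H$. Since $d\lambda\ge0$,

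$$
\frac H\lambda\,dv\ge\tfrac13dz-\tfrac13z\,d\ln H .
$$

The Hubble rate increases only for $x<1$. An integration by parts and Eq. (16) therefore give

$$
\int_{t_*}^{t_e}\frac H\lambda\,du\ge-\frac23\int_0^1x\,\frac{dH}{dx}\,dx=-\frac{1-\ln2}3>-0.11 .
$$

Since $z_*=0$ and $z_e\ge0$, the integral of Eq. (18) yields

$$
\mathcal N_\downarrow\ge N_{\rm sr}(\phi_*)-F(V_e)-0.11-\tfrac23I,\qquad I=\int_{t_*}^{t_e}z\,d\ln H . \tag{19}
$$

It remains to bound $I$. Put $x_c=(\lambda_*^2/54)^{1/4}$. Equation (16) and $H\le x$ give $z\le(x/x_c)^{4/3}$. Since $d\ln H\le dx/x$, the range $x\le x_c$ contributes at most $3/4$ to $I$. The range $x\ge1$ contributes at most zero.

The range that remains, if it is not empty, runs from $x_-=\max(x_c,x_*)$ to $x_+=\min(1,x_e)$. There Eq. (6) gives $(1-z)\,d\ln H=W\,du$, with

$$
W=\frac{3(1-x^2)}{2\lambda x(1+x^2)} .
$$

The function $W$ is nonnegative and decreasing. Integration by parts and Eq. (16) give $-\int W\,du\le W(x_-)u(x_-)\le1$. Hence

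$$
\int_{x_-}^{x_+}z\,d\ln H\le1+\ln\frac{H(x_+)}{H(x_-)}\le1+\ln\frac{1+x_c^2}{2x_c}. \tag{20}
$$

Let $Q=V_*/\lambda_*^2$, which is proportional to the inverse of the classical slow roll parameter. The range in Eq. (20) is present only if $x_c<1$ and $V_*>1/2$, and then $x_c^{-4}\le108\,Q$. In all cases, therefore,

$$
I\le\tfrac74+\tfrac14\ln108+\tfrac14\ln_+Q .
$$

We insert this in Eq. (19) for a lower bound. For an upper bound we use Eqs. (8) and (14) with $t_0=t_*$ and $\ell=\lambda_*$. We find that *for every log-concave runaway potential and every solution with $t_*\ge t_B$,*

$$
-\tfrac16\ln_+Q-4\;\le\;\mathcal N_\downarrow-N_{\rm sr}(\phi_*)\;\le\;\tfrac13\ln_+Q+3 . \tag{21}
$$

No smallness of $\lambda$ or $\lambda'$ has been assumed.

For the exponential potential with $\alpha\le1/2$, the lower bound can be sharpened. Equation (16) gives $x_e>0.98$, and $H_e\le\alpha/\sqrt6$ then forces $x_e>4$. By Eq. (17), $F(V_e)<0.31$.

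For $x>1$ we have $d\ln H=-\frac32v^2(1-x^{-2})\,dN$, and so

$$
(z-1)\,d\ln H=\tfrac12(1-x^{-2})\,z\,v\,d\theta .
$$

In this range $\ddot\theta=-3\dot Hv>0$ at any zero of $\dot\theta$. Thus $\theta$ increases on a single interval, and on that interval $z<1$. The integral of the right side is then at most $\frac12\ln\cosh\theta_e=\frac14\ln3$. With $\bar x=\max(1,x_*)$, we obtain

$$
\int_{\bar x}^{x_e}z\,d\ln H\le\ln\frac\alpha{\sqrt6\,H(\bar x)}+\tfrac14\ln3 . \tag{22}
$$

If $x_*\ge1$, then $H_*^2\ge V_*/2$, and Eq. (22) gives $I\le-\frac12\ln Q$. By Eq. (19), $\mathcal N_\downarrow\ge N_{\rm sr}(\phi_*)+\frac13\ln Q-\frac12$. The coefficient $1/3$ in Eq. (21) is therefore optimal.

Now take the solution that is at rest at the bounce, so that $x_*=0$ and $N_{\rm sr}(\phi_*)=N_0$. Here $x_c^2<0.069$, and Eqs. (20) and (22) give

$$
I\le\tfrac74+\tfrac14\ln3+\ln\frac{\alpha(1+x_c^2)}{\sqrt6\,x_c}<2.30-\tfrac14\ln N_0 .
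$$

Combining Eqs. (19) and (1), we find that this solution satisfies

$$
N_0+\tfrac16\ln N_0-2\;\le\;\mathcal N\;\le\;N_0+\tfrac16\ln N_0+3 . \tag{23}
$$

*The bound (1) is thus sharp to within five e-folds, for every $N_0\ge6$.*

As an illustration we use the Planck units of Ref. [8], with $\kappa=8\pi$ and $\rho_c=0.82$. The last column gives the numerical values reported there for data nearly at rest at the bounce.

| $\alpha$ | $N_0$ | Range from Eq. (23) | Ref. [8] |
|---|---|---|---|
| 0.5 | 41.2 | 39.8 to 44.9 | 42 |
| 0.4 | 64.4 | 63.0 to 68.1 | 65 |

In these units the exponential potential can give sixty e-folds if $\alpha\le0.409$. No potential with $|V'/V|\ge0.43$ can do so, whatever the initial data.

We can also make the comparison with classical inflation quantitative. For the classical exponential model, the derivation of Eq. (14) goes through with $F(\rho)=2N_0\rho$. Starting from rest, $\dot H<0$ keeps $\dot\theta$ positive, by the argument used for Eq. (22). Hence $d[N+F(\rho)]=(1-z^2)\,dN\ge0$, while $F(\rho_e)=3H_e^2/\alpha^2\le1/2$. It follows that

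$$
-\tfrac12\le N_{\rm cl}-2N_0V_*\le\tfrac13\ln_+Q+2 .
$$

Together with Eq. (21), and with $\rho_c$ restored, this gives

$$
\frac{\mathcal N_\downarrow}{N_{\rm cl}}=1-\frac{V_*}{2\rho_c}+O\Big(\frac{\ln Q}Q\Big),\qquad Q\to\infty . \tag{24}
$$

For a start at the bounce the ratio tends to $1/2$, which explains the values 42 and 84.

For steep potentials the order is reversed, because LQC also accelerates with $\omega>-1/3$. Starting from rest at $\rho=1$, we have $\mathcal N\ge\frac13\ln4$. Classically, $H\le1$ and $\dot\theta\ge\alpha-3$, so $N_{\rm cl}\to0$ as $\alpha\to\infty$.

### D. General bounce data and the probability of inflation

Let $V$ be exponential, with any $\alpha>0$. A solution is labelled by $V_B\in(0,1]$ and the sign of $v_B$. Put $R=\sqrt{V_B}/\alpha$. All implied constants below are independent of $\alpha$ and of the solution.

Let $V_m$ be the maximum of $V$ for $t\ge t_B$, and let $t_m\ge t_B$ be the time at which $\rho=V_m$. If $v_B\le0$, then $t_m=t_*$. If $v_B>0$, then $V_m=V_B$. On $[t_B,t_m]$ we have $v^2\ge1-V_m/\rho=V_m(x_m^2-x^2)$, so

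$$
\int_{t_B}^{t_m}|v|\,dt=\frac23\int_0^{x_m}\frac{dx}{|v|}\le\frac\pi{3\sqrt{V_m}} . \tag{25}
$$

Thus $\sqrt V$ varies by at most $\pi\alpha/6$ on this interval. Since $0\le F'\le3/\alpha^2$, both $F(V_m)$ and $F(V(t_m))$ equal $F(V_B)+O(1+R)$.

For an upper bound, let $t'<t''\le t_m$ be two times in $E$. Then $\rho(t')\le\sqrt5\,V_m$, so $H\le\frac32\sqrt{V_m}$ from $t'$ on. Integrating $\alpha\,dt=d\theta+3H\,d\phi$ and using Eq. (25), we get

$$
\alpha(t''-t')\le2\,{\rm arsinh}\,2+\tfrac32\pi .
$$

Hence $E$ contains $O(1+R)$ e-folds before $t_m$. Equations (8) and (14), with $t_0=t_m$, now give $\mathcal N\le F(V_B)+O(1+R)$.

For a lower bound we may assume $R\ge10$, because $F(V_B)\le3R^2$. Then $\alpha\le0.1$ and

$$
{\rm sech}\,\theta(t_m)=\frac{V(t_m)}{V_m}\ge\Big(1-\frac\pi{6R}\Big)^2 .
$$

This implies $v^2<0.2$ and $0\le u<0.04$ at $t_m$. Let $t_e$ be the first later time at which $v^2=2/3$. From $du\le\frac23\alpha\,dx$ we get $x_e>4$, so Eq. (17) gives $F(V_e)<1$.

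On $[t_m,t_e]$ the right side of Eq. (18) equals $[d(H\theta)-(\theta+v)\,dH]/\alpha$. Here $0\le\theta+v<2$ and $H\le\sqrt{V_m}$, and $H$ increases on at most one interval. The integral is therefore at least $-4\sqrt{V_m}/\alpha$, which gives $\mathcal N\ge F(V_B)-O(1+R)$.

We have shown that *there is an absolute constant $C$ such that, for all $\alpha>0$ and all bounce data,*

$$
\big|\mathcal N-N_0V_B(2-V_B)\big|\le C\big(1+\sqrt{N_0V_B}\big). \tag{26}
$$

The limit $V_B\to0$ at fixed $\alpha$ can be found exactly. Equation (25) gives $V_B\ge V_m\exp[-\pi\alpha/(3\sqrt{V_m})]$, so $V_m\to0$ as well. After the first time in $E$ we have $H\le\frac32\sqrt{V_m}$, and hence $\dot\theta\ge\alpha/2$ once $V_m$ is small. The number of e-folds in $E$ therefore tends to zero. Outside $E$, acceleration requires $\rho>1/7$, where $v^2\to1$ uniformly. Equations (6) and (7) then give

$$
\mathcal N\to\tfrac13\ln4\qquad(V_B\to0). \tag{27}
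$$

Following Ashtekar and Sloan [16], we weight solutions by the Liouville measure at the bounce, with the volume factored out. The tachyon momentum is $\Pi_\phi=a^3\rho v$. For each sign of $v_B$ the measure is thus $d\mu=a^{-3}|\Pi_\phi|\,d\phi=\sqrt{1-V_B^2}\,d\phi_B$, and

$$
\mu\{V_B\ge b\}=\frac2\alpha\,m(b),\qquad m(b)={\rm arcosh}\frac1b-\sqrt{1-b^2}.
$$

The total measure is infinite. By Eq. (27), however, $\mu\{\mathcal N\ge n\}$ is finite for every $n>\frac13\ln4$.

For large $n$, Eq. (26) places the set $\{\mathcal N\ge n\}$ between two sets of the form $\{F(V_B)\ge n\pm O(\sqrt n)\}$. In addition,

$$
\Big|\frac{dm}{d\ln F(b)}\Big|=\frac{2-b}2\sqrt{\frac{1+b}{1-b}}
$$

is bounded for $F(b)\le\frac34N_0$. So there is an absolute constant $n_0$ such that, for $n_0\le n\le N_0/2$,

$$
\mu\{\mathcal N\ge n\}=\frac2\alpha\Big[m\Big(1-\sqrt{1-n/N_0}\Big)+O(n^{-1/2})\Big]. \tag{28}
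$$

For $1\ll n\ll N_0$ the bracket approaches $\ln(4N_0/n)-1$. In this range $\ln\mathcal N$ is uniformly distributed.

If the measure is normalized by a cutoff $V_B\ge b$, the probability of sixty e-folds is at most a constant times $1/\ln(1/b)$ as $b\to0$ at fixed $\alpha$. For this potential and this measure, a probability near one (compare Refs. [11,12]) can therefore arise only from the choice of cutoff. The massive canonical field is different, because its total measure at the bounce is finite [16].

## IV. Conclusion

We have described the evolution of tachyonic LQC for general runaway potentials. Every solution is complete, bounces once and turns around once. Descending solutions approach each other at the rate given in Eq. (9).

The monotonicity formula (11) limits the total inflation to $N_0+\frac16\ln N_0+3$ e-folds when $|V'/V|\ge\alpha$ and $N_0\ge6$. The exponential potential attains this limit to within five e-folds. For log-concave potentials, the error of the slow roll formula is at most logarithmic. For the exponential potential, the e-folding number is fixed to leading order by the potential energy at the bounce, and the solutions with appreciable inflation form a set of finite measure in a space of infinite measure.

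These results concern the flat, isotropic effective equations with holonomy corrections. We have not optimized the additive constants, and we do not claim that the lower coefficient $1/6$ in Eq. (21) is optimal. The derivation of Eq. (11) works for any Friedmann law $H(\rho)$ if one takes $F=\int3H^2\,d\rho/(\rho L^2)$. It may therefore also be useful for the modified loop cosmologies of Ref. [12].
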